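\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage{hyperref}

\title{Strictly ergodic models for nonsingular actions\\ of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Sinf}{\mathfrak{S}_{\infty}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
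\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
We prove a Jewett--Krieger theorem which requires neither amenability, nor freeness, nor a finite invariant measure. Every ergodic measure-preserving action of a locally compact Polish group on a standard $\sigma$-finite space is isomorphic to a minimal action on a locally compact Polish space with only one invariant Radon measure up to scaling. The same holds for ergodic nonsingular actions, uniqueness being among the Radon measures with a given continuous Radon--Nikodym cocycle. This extends theorems of Yuasa for $\Z$ and of Danilenko and Vieprik for rank-one actions. For compactly generated groups, we also obtain compact models whose measure is determined by its cocycle.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} \textbf{Primary}: 37A15; 37A40; 37B05. \textbf{Secondary}: 22F10; 37A30.}

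\tableofcontents

\section{Introduction}

An irrational rotation of the circle has only dense orbits, and it preserves only one probability measure. Its topological dynamics therefore determines all of its statistics. Systems with these two properties look very special, but the Jewett--Krieger theorem \cite{Jew,Kri} says that ergodic theory cannot tell them from the others: every ergodic probability-preserving transformation is isomorphic to one of them.

Many natural actions, such as linear actions on vector spaces or actions on boundaries, involve a non-amenable group and a measure which is infinite or merely quasi-invariant. We solve here the strictly ergodic model problem for all such actions. Since an infinite measure cannot be Radon on a compact space, the models have to be locally compact.

Let us fix the terminology. Throughout, $G$ is a locally compact Polish group unless stated otherwise. A continuous $G$-action on a locally compact Polish space is \textbf{minimal} if all its orbits are dense. It is \textbf{strictly ergodic} if in addition it has exactly one nonzero invariant Radon measure up to scaling. Two Borel actions on measured spaces are \textbf{spatially isomorphic} if, after discarding an invariant Borel null set on each side, they are conjugate by a measure-preserving Borel bijection.

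\begin{thmi}[see Cor.~\ref{cor: main}]\label{thmi: mp}
Let $G$ be a locally compact Polish group. Every ergodic measure-preserving $G$-action on a standard $\sigma$-finite space is spatially isomorphic to a strictly ergodic $G$-action on a locally compact Polish space $Y$, endowed with an invariant Radon measure.
\end{thmi}

In order to see what is new in this statement, let us review the known cases. For infinite measures, it is a theorem of Yuasa when $G=\Z$ \cite[Thm.~4.5]{Yua}, and as far as we know it is new already for $\Z^2$ and $\R$. For free probability-preserving actions, \emph{compact} strictly ergodic models exist when $G=\R$ by Denker and Eberlein \cite{DE}, and when $G$ is countable amenable by Rosenthal and Weiss (see \cite{Wei25}). These results rely on Rokhlin towers or their continuous analogues, which non-amenable groups lack. Seward asked whether actions of free groups have uniquely ergodic topological models \cite[Question~5.4]{Open}. Theorem~\ref{thmi: mp} gives a positive answer for all ergodic actions once locally compact models are allowed. We do not address the version of his question where the model has to be compact.

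We now turn to measures which are only quasi-invariant. Given a continuous cocycle $\rho:G\times Y\to(0,+\infty)$, a measure $\nu$ on $Y$ is \textbf{$\rho$-conformal} if
\[
\nu(gA)=\int_A\rho(g,y)\,d\nu(y)
\]
for all $g\in G$ and all Borel sets $A$. Invariant measures correspond to $\rho=1$.

\begin{thmi}[see Cor.~\ref{cor: main}]\label{thmi: ns}
Let $G$ be a locally compact Polish group, and consider an ergodic nonsingular $G$-action on a standard $\sigma$-finite space. After replacing the measure by an equivalent one, the action is spatially isomorphic to a continuous action on a locally compact Polish space $Y$ with a Radon measure $\eta$ such that:
\begin{enumerate}[(1)]
\item the action on $Y$ is minimal;
\item $\eta$ is $\rho$-conformal for a continuous cocycle $\rho$;
\item every $\rho$-conformal Radon measure on $Y$ is a multiple of $\eta$.
\end{enumerate}
\end{thmi}

In both theorems, the action on $Y$ can be taken free if the original action is essentially free, and $Y$ can be taken zero-dimensional if $G$ is countable.

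The closest earlier result is due to Danilenko and Vieprik, who obtained such models for the \emph{rank-one} nonsingular actions of countable groups \cite[Thm.~1.19]{DV}. For a general nonsingular transformation, Dooley and Hamachi built a uniquely ergodic model up to orbit equivalence \cite{DH}. To our knowledge, Theorem~\ref{thmi: ns} is new even for $G=\Z$. If one gives up uniqueness of the measure, compact minimal models of free probability-preserving actions are provided by \cite{Wei12,Ele,Zuc,JZ}, and Hartman and Zimhoni recently treated the free nonsingular actions of countable groups \cite{HZ}. Our next result goes in the complementary direction: it keeps uniqueness and trades minimality for compactness.

\begin{thmi}[see Thm.~\ref{thm: compact}]\label{thmi: compact}
Suppose that $G$ is moreover compactly generated. After replacing the measure by an equivalent one, every ergodic nonsingular $G$-action is spatially isomorphic to a continuous action on a compact metrizable space, endowed with the unique conformal probability measure of some continuous cocycle.
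\end{thmi}

\begin{question}
When the action is essentially free, can the compact model in Theorem~\ref{thmi: compact} be chosen minimal?
\end{question}

Our starting point is the idea by which Hoareau and Le Maître obtained continuous Radon models of infinite measure-preserving actions \cite{HLM}, building on \cite{GTW}. Convolving the indicator function of a set of finite measure gives a function which is both $G$-continuous and integrable. Such functions generate a possibly non-unital $C^*$-algebra, on whose spectrum the action is continuous and the measure is Radon. We apply this construction to a single set $B$, which gives a model $Y_B$. The whole problem is then to choose $B$.

We will start from any set of finite positive measure and prune it, until the averages of every relevant function along a suitable random walk \emph{confined to $B$} are uniformly close to a constant (Theorem~\ref{thm: pruning}). This replaces the uniform Birkhoff averages of \cite{Jew,HR}, and yields both minimality and uniqueness. The difficulty is that removing bad points changes the walk and the functions near them. This creates new bad points, and the process could exhaust the whole set. We rule this out by an energy estimate which can be iterated at infinitely many scales.

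Improving an action by passing to a well-chosen subset is also the principle behind Marrakchi's theorem on local spectral gap \cite{Mar}, and behind expander pruning for finite graphs \cite{SW}. Our energy is a relative of the Ambrosio--Tortorelli functional \cite{AT}, and the monotone evolution that we use is borrowed from variational models of fracture \cite{Gia}.

Finally, we show in Section~\ref{sec: Sinf} that Theorem~\ref{thmi: mp} fails for the group $\Sinf$ of all permutations of $\N$, even for an action which has a compact model.

\section{Preliminaries}

\subsection{Nonsingular actions and \texorpdfstring{$G$}{G}-continuity}\label{sec: actions}

We write $dg$ for a left Haar measure on $G$. A \textbf{nonsingular action} is a Borel $G$-action on a standard Borel space $X$ which preserves the class of a nonzero $\sigma$-finite measure $\lambda$; atoms are allowed. It is \textbf{ergodic} if every invariant Borel set is null or conull. A \textbf{cocycle} is a map $\rho:G\times X\to(0,+\infty)$ such that $\rho(gh,x)=\rho(g,hx)\rho(h,x)$. The measure $\lambda$ is $\rho$-conformal exactly when
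\begin{equation}\label{eq: conformal}
\int_X f\,d\lambda=\int_X f(gx)\rho(g,x)\,d\lambda(x)
\end{equation}
for all $g\in G$ and all Borel $f\geq 0$. We will use two classical results.

\begin{thm}[{\cite[Thm.~3.2]{Var} and \cite[Thm.~2]{Mac}}]\label{thm: classical}
Let $G$ be a locally compact Polish group.
\begin{enumerate}[(1)]
\item Every standard Borel $G$-space admits an equivariant Borel injection into a compact metrizable space on which $G$ acts continuously.
\item Every equivariant isomorphism between the measure algebras of two nonsingular $G$-actions is induced by an equivariant Borel bijection between invariant conull Borel sets.
\end{enumerate}
\end{thm}

Following \cite{GTW}, a bounded function $f$ is \textbf{$G$-continuous} if $\norm{f\circ g-f}_\infty\to0$ as $g\to e_G$. The spectrum of a separable invariant $C^*$-algebra of $G$-continuous functions is a locally compact Polish space on which $G$ acts continuously, and it is compact if the algebra is unital. Conversely, for a continuous action on a locally compact Polish space $Y$, all the elements of $C_0(Y)$ are $G$-continuous. Both facts hold for every Polish group, see \cite[Sec.~3]{HLM}.

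Ergodicity will only be used through the following observation.

\begin{lem}\label{lem: sweep}
If the action is ergodic and $\lambda(A)>0$, then for almost every $x$ the set $\{g\in G\colon gx\in A\}$ has positive Haar measure.
\end{lem}
\begin{proof}
The set of such $x$ is Borel and invariant. It is not null by Fubini's theorem, since $\lambda(g\inv A)>0$ for all $g$.
\end{proof}

\subsection{Making the cocycle continuous}

For $\delta\in C_c(G)$ and a finite measure $\mu$ on a Borel $G$-space, let $\delta*\mu=\int_G\delta(g)\,g_*\mu\,dg$.

\begin{lem}\label{lem: cocycle}
Let $\mu_1$ be a nonzero finite measure, let $\delta\in C_c(G)$ be nonnegative of integral $1$, and put $\mu=\delta*\mu_1$. Suppose that for every nonnegative $\delta'\in C_c(G)$, the measure $\delta'*\mu_1$ is at most a multiple of $\mu$. Then $\mu$ is quasi-invariant, and the derivatives $\rho_g=d(g\inv_*\mu)/d\mu$ are invertible $G$-continuous elements of $\LL^\infty(\mu)$ which depend norm-continuously on $g$.
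\end{lem}
\begin{proof}
We have $g\inv_*\mu=\delta(g\,\cdot)*\mu_1$, so $\rho_g$ exists and is bounded. For $g,h$ in a given compact set, we have
\[
\abs{\delta(g\,\cdot)-\delta(h\,\cdot)}\leq\norm{\delta(g\,\cdot)-\delta(h\,\cdot)}_\infty\delta'
\]
for a fixed $\delta'\in C_c(G)$. Since $\delta$ is uniformly continuous, $g\mapsto\rho_g$ is norm-continuous. The identity $\rho_{gh}=(\rho_g\circ h)\rho_h$ now shows that $\rho_h$ is invertible (take $g=h\inv$), and that $\rho_g\circ h\to\rho_g$ in norm as $h\to e_G$.
\end{proof}

The next proposition is probably known, but we give the short proof.

\begin{prop}\label{prop: continuous cocycle}
After replacing the measure by an equivalent probability measure, every nonsingular $G$-action is spatially isomorphic to a continuous action on a compact metrizable space whose measure is conformal for a continuous cocycle.
\end{prop}
\begin{proof}
By Theorem~\ref{thm: classical} we may assume that $X$ is compact and that the action is continuous. Let $\mu_0$ be a probability measure in the given class, and let $\alpha$ be a probability measure charging every point of a countable dense subgroup $\Gamma\leq G$. Put $\mu_1=\sum_{n\geq0}2^{-n-1}\alpha^{*n}*\mu_0$. Since $\alpha*\mu_1\leq2\mu_1$, each $\gamma_*\mu_1$ with $\gamma\in\Gamma$ is at most a multiple of $\mu_1$.

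Take $\delta\in C_c(G)$ nonnegative of integral $1$. The probability measure $\mu=\delta*\mu_1$ is equivalent to $\mu_0$. By compactness, every $\delta'\in C_c(G)$ is bounded by a finite positive combination of functions $\delta(\cdot\,\gamma\inv)$ with $\gamma\in\Gamma$. Moreover $\delta(\cdot\,\gamma\inv)*\mu_1$ is a multiple of $\delta*(\gamma_*\mu_1)$. So Lemma~\ref{lem: cocycle} applies.

The $C^*$-subalgebra of $\LL^\infty(\mu)$ generated by $C(X)$ and the $\rho_g$ is therefore separable, invariant, and made of $G$-continuous functions. On its compact spectrum, the $\rho_g$ define a jointly continuous positive cocycle, and $\mu$ defines a probability measure satisfying \eqref{eq: conformal}. As the algebra is dense in $\LL^2(\mu)$, the Gelfand transform induces an equivariant isomorphism of measure algebras. We conclude by Theorem~\ref{thm: classical}.
\end{proof}

\subsection{Random walks confined to a set of finite measure}\label{sec: walks}

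\emph{From now until the end of Section~\ref{sec: models}, $G$ acts continuously on a compact metrizable space $X$, $\rho$ is a continuous cocycle, and $\lambda$ is an ergodic $\sigma$-finite $\rho$-conformal Borel measure.} We do not assume that $\lambda$ is finite. Subsets of $X$ are Borel, functions are real-valued, and a function on a subset is extended by zero when needed.

A \textbf{kernel} is a nonnegative $\omega\in C_c(G)$ such that the measure $\omega(g)dg$ is invariant under inversion. By symmetrization, every element of $C_c(G)$ is dominated by a kernel. Let
\[
T_\omega f(x)=\int_G\omega(g)\rho(g,x)^{1/2}f(gx)\,dg
\qquad\text{and}\qquad
[\omega]=\sup_{x\in X}T_\omega1(x)<+\infty.
\]
We call $\omega$ \textbf{normalized} if $[\omega]\leq1$. By Fubini's theorem $T_\omega$ respects equality almost everywhere, and the cocycle identity gives $T_\omega T_\kappa=T_{\kappa*\omega}$. Define a measure $m_\omega$ on $X\times X$ by
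\[
\int\varphi\,dm_\omega=\int_G\int_X\omega(g)\rho(g,x)^{1/2}\varphi(x,gx)\,d\lambda(x)\,dg.
\]
By \eqref{eq: conformal} we have $\int\rho(g,x)^{1/2}\varphi(x,gx)\,d\lambda=\int\rho(g\inv,x)^{1/2}\varphi(g\inv x,x)\,d\lambda$, so $m_\omega$ is symmetric. In particular both its marginals are at most $[\omega]\lambda$, and
\begin{equation}\label{eq: symmetric}
\int f\,T_\omega f'\,d\lambda=\int f'\,T_\omega f\,d\lambda\qquad\text{for all Borel }f,f'\geq0.
\end{equation}
Note that \eqref{eq: symmetric} holds for every $\sigma$-finite conformal measure on a Borel $G$-space.

For a set $C$ of finite measure, the \textbf{Laplacian} of a function $f$ on $C$ is
\[
\Delta_Cf=\big(T_\omega f-f\,T_\omega\one_C\big)_{\restriction C}.
\]
It is bounded on $\LL^\infty(C)$ and self-adjoint on $\LL^2(C)$, with
\begin{equation}\label{eq: dirichlet}
\langle-\Delta_Cf,f\rangle=\frac12\int_{C\times C}(f(x)-f(y))^2\,dm_\omega\leq2[\omega]\norm f_2^2.
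\end{equation}
When $\omega$ is normalized, the operator $I+\Delta_C$ preserves positivity, constants and integrals. So does the \textbf{averaging operator}
\[
M_C^{\omega,N}=\frac1N\sum_{k=0}^{N-1}(I+\Delta_C)^k,
\]
and by telescoping
\begin{equation}\label{eq: telescope}
\big\lVert M_C^{\omega,N}\Delta_Cf\big\rVert_\infty\leq\frac2N\norm f_\infty.
\end{equation}

\begin{lem}\label{lem: ergodic}
Let $0<\lambda(C)<+\infty$, let $f\in\LL^\infty(C)$ have mean value $c$, let $\kappa$ be a kernel and let $\theta>0$. There are a normalized kernel $\omega$, some multiple of which dominates $\kappa$, and a function $v\in\LL^\infty(C)$ such that $\int_C\abs{f-c-\Delta_Cv}d\lambda<\theta$.
\end{lem}
\begin{proof}
Choose kernels $\kappa\leq\omega_1\leq\omega_2\leq\cdots$ with $\bigcup_k\{\omega_k>0\}=G$. By \eqref{eq: dirichlet}, the null spaces $H_k\subseteq\LL^2(C)$ of the corresponding Laplacians decrease. A function in their intersection takes the same value at $x$ and $gx$ for almost all $(g,x)$ such that $x,gx\in C$, so it is constant by Lemma~\ref{lem: sweep}. Hence the projection of $f-c$ onto $H_k$ tends to $0$. The $k$-th Laplacian maps $\LL^\infty(C)$ onto a dense subspace of $H_k^\perp$, so for large $k$ we get the required approximation in $\LL^2(C)$, and thus in $\LL^1(C)$. It remains to rescale $\omega_k$ and $v$.
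\end{proof}

\section{Pruning a set of finite measure}

In this section, sets and functions are considered up to null sets.

\subsection{Local observables}

The functions that we need to control depend on the set that we are constructing. This leads to the following notion.

\begin{defi}
Let $R$ have finite measure. A \textbf{local observable} on $R$ is a uniformly bounded family $t=(t_C)_{C\subseteq R}$, where $t_C\in\LL^\infty(C)$, for which there is a kernel $\kappa$ such that
\[
\abs{t_{C'}-t_C}\leq T_\kappa\one_{C'\setminus C}\quad\text{on }C,\qquad\text{whenever }C\subseteq C'\subseteq R.
\]
We then say that $\kappa$ \textbf{controls} $t$.
\end{defi}

A local observable on $R$ restricts to a local observable on every subset of $R$.

\begin{lem}\label{lem: local}
The class of local observables on $R$ contains $(f_{\restriction C})_C$ for every $f\in\LL^\infty(R)$. It is stable under sums, products, composition with Lipschitz functions, and under the operation $t\mapsto((T_\omega t_C)_{\restriction C})_C$ for every kernel $\omega$.
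\end{lem}
\begin{proof}
Only the last point needs an argument. If $t$ is bounded by $s$ and controlled by $\kappa$, then $\abs{T_\omega t_{C'}-T_\omega t_C}\leq(T_\omega T_\kappa+sT_\omega)\one_{C'\setminus C}$. So any kernel dominating $\kappa*\omega+s\omega$ will do.
\end{proof}

Here is the main technical result of the paper.

\begin{thm}\label{thm: pruning}
Let $0<\theta<\lambda(B_0)<+\infty$, and let $\mathcal T$ be a countable set of local observables on $B_0$. There is a set $B\subseteq B_0$ with $\lambda(B_0\setminus B)\leq\theta$ and the following property. For all $t\in\mathcal T$ and $\varepsilon>0$, there are a normalized kernel $\omega$ and an integer $N$ such that
\[
\norm{M_B^{\omega,N}t_B-\frac1{\lambda(B)}\int_Bt_B\,d\lambda}_{\LL^\infty(B)}\leq\varepsilon.
\]
\end{thm}

\subsection{Prices and safe sets}

A \textbf{pruning} of $R$ is a finite sequence $R=C_0\supseteq C_1\supseteq\dots\supseteq C_l$, with $l\geq0$. We always write $D_i=C_{i-1}\setminus C_i$ and $D=R\setminus C_l$. Given a local observable $t$, we denote by $t_*$ the function on $D$ equal to $t_{C_{i-1}}$ on $D_i$. It records the value of $t$ at each point just before this point is removed.

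\begin{defi}
A \textbf{price} is a nonnegative local observable $w$. The set $R$ is \textbf{$\theta$-safe} for $w$ if every pruning of $R$ satisfies
\[
\lambda(D)\leq\theta+\int_Dw_*\,d\lambda.
\]
It is \textbf{safe} for $w$ if it is $0$-safe.
\end{defi}

Our prices will vanish at the points where some constraint fails, so safety says that the removal of such points cannot sustain itself. Prunings of length one show that
\begin{equation}\label{eq: safe positive}
\text{if $R$ is safe for $w$, then $w_R\geq1$ on $R$.}
\end{equation}
The next lemma is proved in the same way as Ekeland's variational principle \cite{Eke}.

\begin{lem}\label{lem: exhaustion}
If $R$ is $\theta$-safe for $w$, then some $R'\subseteq R$ with $\lambda(R\setminus R')\leq2\theta$ is safe for $2w$.
\end{lem}
\begin{proof}
Call $\lambda(D)-2\int_Dw_*\,d\lambda$ the gain of a pruning. For $C\subseteq R$, let $V(C)\geq0$ be the supremum of the gains of the prunings of $C$. Put $R_0=R$, and let $R_{j+1}$ be the last set of a pruning of $R_j$ with gain at least $V(R_j)/2$. Gains add up under concatenation and are at most $\lambda(R)$, so $V(R_j)\to0$.

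The concatenated pruning from $R$ to $R_j$ has nonnegative gain. Hence $\theta$-safety gives $\lambda(R\setminus R_j)\leq\theta+\frac12\lambda(R\setminus R_j)$, and the set $R'=\bigcap_jR_j$ satisfies $\lambda(R\setminus R')\leq2\theta$.

Let $\kappa$ control $w$. Adding $R_j\setminus R'$ to all the sets of a pruning of $R'$ gives a pruning of $R_j$, and lowers the gain by at most $2[\kappa]\lambda(R_j\setminus R')$. So $V(R')\leq V(R_j)+2[\kappa]\lambda(R_j\setminus R')$ for all $j$, and thus $V(R')=0$.
\end{proof}

Because prices are local, safety improves to a weighted inequality. Given a pruning, let
\[
E_0=\bigcup_{j\geq i}D_j\times D_i
\]
be the set of pairs $(x,y)$ of removed points such that $y$ is removed no later than $x$.

\begin{lem}\label{lem: weighted}
Suppose that $R$ is safe for a price $w$ controlled by $\kappa$. For every pruning of $R$ and every Borel function $k:D\to[0,1]$,
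\[
\int_Dk\,d\lambda\leq\int_Dk\,w_*\,d\lambda+\int_{E_0}(k(x)-k(y))_+\,dm_\kappa(x,y).
\]
\end{lem}
\begin{proof}
First let $k=\one_A$. Consider the pruning of $R$ which removes $A\cap D_1,\dots,A\cap D_l$ in this order. The set left before step $i$ is the disjoint union of $C_{i-1}$ and of $A_i'=\bigcup_{j<i}D_j\setminus A$. So the price paid on $A\cap D_i$ is at most $w_*+T_\kappa\one_{A'_i}$. Safety now gives
\[
\lambda(A)\leq\int_Aw_*\,d\lambda+m_\kappa\big(E_0\cap(A\times(D\setminus A))\big),
\]
as wanted. In general, apply this to $A=\{k>s\}$ and integrate over $s\in(0,1)$.
\end{proof}

\subsection{Adding a constraint}

The following proposition is the inductive step. The function $r$ stands for an initial error, and the term $LT_\omega\one_{R\setminus C}$ for the error created by pruning. It is essential that the loss of measure depends neither on $L$ nor on $w$.

\begin{prop}\label{prop: step}
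Suppose that $R$ is safe for a price $w$. Let $\omega$ be a normalized kernel and let $L\geq1$ be such that $L\omega$ controls $w$. Let $r\in\LL^\infty(R)$ be nonnegative, let $\varepsilon\in(0,1]$, and for $C\subseteq R$ put
\[
f_C=\big(r+LT_\omega\one_{R\setminus C}\big)_{\restriction C}.
\]
There are constants $K,\sigma>0$ and a local observable $U$ on $R$ with values in $[0,1]$ such that:
\begin{enumerate}[(1)]
\item\label{item: constraint} if $C\subseteq R$ and $U_C\geq\sigma$ on $C$, then $f_C\leq2\varepsilon+K\Delta_CU_C$;
\item\label{item: safe} $R$ is $\big(\frac4\varepsilon\int_Rr\,d\lambda\big)$-safe for the price $\frac{8L}\varepsilon(U-\sigma)_+\,w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
\sigma=\frac\varepsilon{16L},\qquad K=\frac{72L^4}\varepsilon,\qquad\tau=\frac1{2K+\varepsilon},
\]
and fix $n$ such that $(1-\tau\varepsilon)^n\leq\min(\tau\varepsilon,\sigma/2)$.

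\paragraph{Step 1. Defining $U$.}
For $C\subseteq R$ and $u:C\to[0,1]$, put
\[
J_Cu=f_C-\varepsilon(1-u)-K\Delta_Cu\qquad\text{and}\qquad S_Cu=(u-\tau J_Cu)_+.
\]
The map $u\mapsto u-\tau J_Cu$ is order-preserving since $\tau(K+\varepsilon)\leq1$, and adding a constant $s$ to $u$ adds $(1-\tau\varepsilon)s$ to its image. So $S_C$ is order-preserving and $(1-\tau\varepsilon)$-Lipschitz for $\norm\cdot_\infty$. As $S_C1\leq1$, it preserves the set of $[0,1]$-valued functions. We define
\[
U_C=S_C^n1,
\]
which is a local observable by Lemma~\ref{lem: local}.

We have $\norm{S_CU_C-U_C}_\infty\leq(1-\tau\varepsilon)^n$. If $U_C\geq\sigma$, then $S_CU_C>0$, and so
\[
\tau J_CU_C=U_C-S_CU_C\leq\tau\varepsilon.
\]
This proves \eqref{item: constraint}.

\paragraph{Step 2. A monotone evolution along a pruning.}
For $u:C\to[0,1]$, consider the nonnegative energy
\[
\mathcal E(C,u)=\int_C\Big(f_Cu+\frac\varepsilon2(1-u)^2\Big)d\lambda+\frac K4\int_{C\times C}(u(x)-u(y))^2\,dm_\omega.
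\]
We claim that replacing $u$ by $\widetilde S_Cu=\min(u,S_Cu)$ does not increase it. Indeed, $q=u-\widetilde S_Cu$ satisfies $0\leq q\leq\tau(J_Cu)_+$, so by \eqref{eq: dirichlet}
\[
\mathcal E(C,u-q)-\mathcal E(C,u)=-\langle J_Cu,q\rangle+\frac12\langle(\varepsilon-K\Delta_C)q,q\rangle\leq-\frac1\tau\norm q_2^2+\frac1{2\tau}\norm q_2^2\leq0.
\]

Now fix a pruning $(C_i)_{i\leq l}$ of $R$. Define $u_i:C_i\to[0,1]$ by $u_0=\widetilde S_{C_0}^n1$ and $u_i=\widetilde S_{C_i}^n\big((u_{i-1})_{\restriction C_i}\big)$. Since $\widetilde S_Cu\leq u$, $\widetilde S_Cu\leq S_Cu$ and $S_C$ is order-preserving, we have
\begin{equation}\label{eq: monotone}
u_i\leq u_{i-1}\quad(i\geq1)\qquad\text{and}\qquad u_i\leq U_{C_i}\quad(i\geq0)\qquad\text{on }C_i.
\end{equation}
By the claim, we also have
\begin{equation}\label{eq: descent}
\mathcal E(C_0,u_0)\leq\mathcal E(R,1)=\int_Rr\,d\lambda\qquad\text{and}\qquad\mathcal E(C_i,u_i)\leq\mathcal E(C_i,u_{i-1}).
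\end{equation}

\paragraph{Step 3. The energy balance.}
Let $E$ be the disjoint union of the sets $E_i=C_{i-1}\times D_i$ for $1\leq i\leq l$. Then $E_0\subseteq E$ and $m_\omega(E)\leq\lambda(D)$. Define $h$ on $D$ and $\gamma$ on $E$ by
\[
h=u_{i-1}\ \text{ on }D_i,\qquad\gamma(x,y)=\abs{u_{i-1}(x)-u_{i-1}(y)}\ \text{ on }E_i.
\]
Passing from $C_{i-1}$ to $C_i$ removes from the energy the contributions of $D_i$ and of a set of pairs containing $E_i$. It also adds $LT_\omega\one_{D_i}$ to the function $f_{C_{i-1}}$. Therefore
\begin{align*}
\mathcal E(C_i,u_{i-1})-\mathcal E(C_{i-1},u_{i-1})\leq{}&-\frac\varepsilon2\int_{D_i}(1-h)^2\,d\lambda-\frac K4\int_{E_i}\gamma^2\,dm_\omega\\
&+L\int_{C_i\times D_i}u_{i-1}(x)\,dm_\omega(x,y).
\end{align*}
On $E_i$ we have $u_{i-1}(x)\leq h(y)+\gamma(x,y)$, so the last integral is at most $\int_{D_i}h\,d\lambda+\int_{E_i}\gamma\,dm_\omega$. We sum over $i$, using \eqref{eq: descent}, the nonnegativity of $\mathcal E$, and the bound $\frac\varepsilon2(1-h)^2\geq\frac\varepsilon2-Lh$. This gives
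\begin{equation}\label{eq: balance}
\frac\varepsilon2\lambda(D)+\frac K4\int_E\gamma^2\,dm_\omega\leq\int_Rr\,d\lambda+2L\int_Dh\,d\lambda+L\int_E\gamma\,dm_\omega.
\end{equation}

\paragraph{Step 4. Using the safety of $R$.}
Let $p=\int_D(U_*-\sigma)_+w_*\,d\lambda$. We apply Lemma~\ref{lem: weighted} to $k=(h-\sigma)_+$. By \eqref{eq: monotone} we have $k\leq(U_*-\sigma)_+$. If $x\in D_j$ and $y\in D_i$ with $j\geq i$, then \eqref{eq: monotone} also gives
\[
h(x)=u_{j-1}(x)\leq u_{i-1}(x)\leq h(y)+\gamma(x,y),
\]
so $(k(x)-k(y))_+\leq\gamma(x,y)$ on $E_0$. Since $L\omega$ controls $w$, we obtain
\[
\int_Dh\,d\lambda\leq\sigma\lambda(D)+p+L\int_E\gamma\,dm_\omega.
\]
Inserting this in \eqref{eq: balance} yields
\[
\frac\varepsilon2\lambda(D)\leq\int_Rr\,d\lambda+2Lp+2L\sigma\lambda(D)+\int_E\Big(3L^2\gamma-\frac K4\gamma^2\Big)dm_\omega.
\]
The last integrand is at most $9L^4/K=\varepsilon/8$, and $2L\sigma=\varepsilon/8$. As $m_\omega(E)\leq\lambda(D)$, we conclude that $\frac\varepsilon4\lambda(D)\leq\int_Rr\,d\lambda+2Lp$, which is \eqref{item: safe}.
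\end{proof}

\subsection{Proof of the pruning theorem}

\begin{proof}[Proof of Theorem~\ref{thm: pruning}]
Let $(t^n)_{n\geq1}$ list every element of $\mathcal T$ infinitely often. We build sets $B_0\supseteq B_1\supseteq\cdots$ and prices $w^n$ on $B_n$ such that $B_n$ is safe for $w^n$ and $\lambda(B_{n-1}\setminus B_n)\leq2^{-n}\theta$. We start with $w^0=1$.

Suppose that $R=B_{n-1}$ and $w^{n-1}$ are built. Let $\varepsilon_n=1/n$, and let $c_n$ be the mean value of $t^n_R$ on $R$. Lemma~\ref{lem: ergodic} provides a normalized kernel $\omega_n$, some multiple of which controls both $t^n$ and $w^{n-1}$, and a function $v_n\in\LL^\infty(R)$ such that
\[
r_n=\abs{t^n_R-c_n-\Delta_Rv_n}\qquad\text{satisfies}\qquad\frac8{\varepsilon_n}\int_Rr_n\,d\lambda\leq2^{-n}\theta.
\]
Here and below, the Laplacians attached to stage $n$ are those of $\omega_n$. For $C\subseteq R$, we have $\abs{\Delta_Cv_n-\Delta_Rv_n}\leq2\norm{v_n}_\infty T_{\omega_n}\one_{R\setminus C}$ on $C$. We can thus choose $L_n\geq1$ such that $L_n\omega_n$ controls $w^{n-1}$ and
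\begin{equation}\label{eq: defect}
\abs{t^n_C-c_n-\Delta_Cv_n}\leq r_n+L_nT_{\omega_n}\one_{R\setminus C}\quad\text{on }C,\qquad\text{for all }C\subseteq R.
\end{equation}
Proposition~\ref{prop: step} gives $K_n$, $\sigma_n$ and $U^n$. By Lemma~\ref{lem: exhaustion}, there is $B_n\subseteq R$ with $\lambda(R\setminus B_n)\leq2^{-n}\theta$ which is safe for
\[
w^n=\frac{16L_n}{\varepsilon_n}(U^n-\sigma_n)_+\,w^{n-1}.
\]
This completes the induction, and we let $B=\bigcap_nB_n$.

Fix $n$. For $j\geq n$, the price $w^j$ has $(U^n-\sigma_n)_+$ as a factor, so $U^n_{B_j}>\sigma_n$ on $B_j$ by \eqref{eq: safe positive}. Since $U^n$ is local, $U^n_{B_j}\to U^n_B$ in $\LL^1(B)$ as $j\to+\infty$. Hence $U^n_B\geq\sigma_n$. By \eqref{eq: defect} and the first item of Proposition~\ref{prop: step},
\[
\abs{t^n_B-c_n-\Delta_Bv_n}\leq2\varepsilon_n+K_n\Delta_BU^n_B.
\]
Applying the positive operator $M_B^{\omega_n,N}$ and using \eqref{eq: telescope}, we get $\lVert M_B^{\omega_n,N}t^n_B-c_n\rVert_\infty\leq3\varepsilon_n$ for large $N$. This operator preserves integrals, so $c_n$ is within $3\varepsilon_n$ of the mean value of $t^n_B$. As each $t\in\mathcal T$ equals $t^n$ for arbitrarily large $n$, the theorem follows.
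\end{proof}

\section{Convolution and strictly ergodic models}\label{sec: models}

\subsection{The Radon model attached to a set of finite measure}

We now give the construction of \cite{HLM} in a concrete form. Let $\Omega$ be the set of all $\xi\in\LL^\infty(G)$ with $0\leq\xi\leq1$. It is compact and metrizable for the weak-$*$ topology, and $G$ acts continuously on it by $(h\xi)(g)=\xi(gh)$. Put
\[
Z=X\times\Omega\qquad\text{and}\qquad Z^\circ=X\times(\Omega\setminus\{0\}),
\]
with the diagonal action. We view $\rho$ as a cocycle on $Z$ through the first coordinate. Each $\delta\in C_c(G)$ defines a continuous function $\widehat\delta(x,\xi)=\int_G\delta(g)\xi(g)\,dg$ on $Z$.

A set $B\subseteq X$ defines an equivariant Borel injection
\[
\Phi_B:X\to Z,\qquad\Phi_B(x)=\big(x,\ g\mapsto\one_B(gx)\big).
\]
Note that $\widehat\delta\circ\Phi_B$ is a convolution of $\one_B$.

\begin{lem}\label{lem: Radon}
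If $0<\lambda(B)<+\infty$, then $\eta_B=(\Phi_B)_*\lambda$ is concentrated on $Z^\circ$, where it is a $\rho$-conformal Radon measure.
\end{lem}
\begin{proof}
The first assertion is Lemma~\ref{lem: sweep}, and conformality follows from equivariance. For $\delta\geq0$ we have $\int\widehat\delta\,d\eta_B=\int_G\delta(g)\lambda(g\inv B)\,dg<+\infty$, since $\rho$ is bounded on compact sets. The open sets $\{\widehat\delta>1\}$ with $\delta\geq0$ thus have finite measure, and they cover $Z^\circ$. So $\eta_B$ is locally finite on the locally compact Polish space $Z^\circ$, hence Radon.
\end{proof}

We let $Y_B$ be the support of $\eta_B$ in $Z^\circ$. It is an invariant locally compact Polish space, and $\Phi_B$ restricts to a spatial isomorphism between $(X,\lambda)$ and $(Y_B,\eta_B)$. By the Stone--Weierstrass theorem, $Y_B$ is the spectrum of the $C^*$-subalgebra of $\LL^\infty(X,\lambda)$ generated by the integrable $G$-continuous functions $a\cdot(\widehat\delta\circ\Phi_B)$, where $a\in C(X)$ and $\delta\in C_c(G)$.

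\subsection{Minimality and uniqueness of the measure}

\begin{thm}\label{thm: model}
Let $0<\theta<\lambda(B_0)<+\infty$. There is $B\subseteq B_0$ with $\lambda(B_0\setminus B)\leq\theta$ such that the $G$-action on $Y_B$ is minimal, and every $\rho$-conformal Radon measure on $Y_B$ is a multiple of $\eta_B$. Moreover, every orbit in $Y_B$ meets $\overline{B_0}\times\Omega$.
\end{thm}

\begin{proof}
The algebra $\mathcal P$ generated by $C(X)$ and the functions $\widehat\delta$ is dense in $C(Z)$. Each $a\in\mathcal P$ satisfies $\abs{a(x,\xi)-a(x,\xi')}\leq\int\delta\abs{\xi-\xi'}dg$ for some nonnegative $\delta\in C_c(G)$. Since $\rho$ is bounded away from zero on compact sets, $((a\circ\Phi_C)_{\restriction C})_{C\subseteq B_0}$ is a local observable. We apply Theorem~\ref{thm: pruning} to the observables coming from a countable dense subset of $\mathcal P$, and obtain a set $B$.

Write $\Phi$, $Y$, $\eta$ for $\Phi_B$, $Y_B$, $\eta_B$. Let $\beta$ be the image under $\Phi$ of the normalized restriction of $\lambda$ to $B$, and let $F$ be its support in $Z$. It is a compact subset of $\overline{B_0}\times\Omega$.

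\paragraph{Step 1. Transferring the averages to $Z$.}
For a kernel $\omega$, a function $a\in C(Z)$ and $z=(x,\xi)\in Z$, let
\[
\widehat T_\omega a(z)=\int_G\omega(g)\rho(g,x)^{1/2}a(gz)\,\xi(g)\,dg.
\]
This is a continuous function of $z$, because the factor in front of $\xi(g)$ depends continuously on $z$ as an element of $\LL^1(G)$. Put $\widehat\Delta a=\widehat T_\omega a-a\widehat T_\omega1$ and $\widehat M^{\omega,N}=\frac1N\sum_{k<N}(I+\widehat\Delta)^k$. We have
\begin{equation}\label{eq: transfer}
(\widehat T_\omega a)\circ\Phi=T_\omega\big(\one_B\cdot(a\circ\Phi)\big),
\end{equation}
so $(\widehat M^{\omega,N}a)\circ\Phi=M_B^{\omega,N}\big((a\circ\Phi)_{\restriction B}\big)$ on $B$. Averaging operators are contractions, so the conclusion of Theorem~\ref{thm: pruning} extends by density to every $a\in C(Z)$. Hence for all $a\in C(Z)$ and $\varepsilon>0$, there are $\omega$ and $N$ such that
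\begin{equation}\label{eq: uniform}
\Big\lvert\widehat M^{\omega,N}a-\int a\,d\beta\Big\rvert\leq\varepsilon
\end{equation}
holds $\beta$-almost everywhere. By continuity, it holds everywhere on $F$.

\paragraph{Step 2. Minimality.}
We first show that every closed invariant set $W\subseteq Z$ which meets $F$ contains $F$. Take $a\in C(Z)$ nonnegative with zero set $W$. By invariance, each $\widehat M^{\omega,N}a$ vanishes on $W$. So \eqref{eq: uniform} gives $\int a\,d\beta=0$, that is, $F\subseteq W$. In particular $F$ does not meet the $\beta$-null set $X\times\{0\}$, and thus $F\subseteq Y$.

Now take $a_0\in C(Z)$ nonnegative with zero set $F$. By \eqref{eq: transfer}, $\widehat T_\omega a_0$ vanishes $\eta$-almost everywhere. Hence
\begin{equation}\label{eq: vanish}
\widehat T_\omega a_0=0\quad\text{on }Y,\qquad\text{for every kernel }\omega.
\end{equation}
This means that for every $z=(x,\xi)\in Y$, we have $gz\in F$ for almost every $g$ such that $\xi(g)>0$. As $\xi\neq0$, every orbit in $Y$ meets $F$. The closure in $Z$ of such an orbit contains $F$ by the previous paragraph, so it contains $GF=Y$.

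\paragraph{Step 3. Recovering $B$ for another measure.}
Let $\nu$ be a nonzero $\rho$-conformal Radon measure on $Y$. We claim that there is a Borel function $b:Y\to[0,1]$ such that for $\nu$-almost every $z=(x,\xi)$,
\begin{equation}\label{eq: b}
b(gz)=\xi(g)\quad\text{for almost every }g\in G.
\end{equation}
Take nonnegative $\delta_k\in C_c(G)$ of integral $1$ whose supports shrink to $e_G$, and a probability measure $\alpha$ on $G$ equivalent to the Haar measure. For each $z=(x,\xi)$, the functions $g\mapsto\widehat{\delta_k}(gz)=\int\delta_k(h)\xi(hg)\,dh$ converge to $\xi$ in $\LL^1(\alpha)$. Their distances to $\xi$ are bounded Borel functions of $z$. After passing to a subsequence, these distances are summable for $\nu$-almost every $z$. Then $b=\limsup_k\widehat{\delta_k}$ is as claimed. When $\nu=\eta$, we can simply take $b(x,\xi)=\one_B(x)$.

\paragraph{Step 4. Uniqueness.}
Define $T_\omega$ on $Y$ by the same formula as on $X$. It satisfies \eqref{eq: symmetric} with respect to $\nu$, and \eqref{eq: b} says that $\widehat T_\omega a=T_\omega(ba)$ holds $\nu$-almost everywhere. By \eqref{eq: vanish},
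\[
\int ba_0\,T_\omega1\,d\nu=\int\widehat T_\omega a_0\,d\nu=0.
\]
So the measure $b\nu$ is concentrated on the compact set $F\subseteq Y$, and its total mass $s$ is finite. For $a\in C(Z)$, symmetry gives
\[
\int(\widehat\Delta a)\,b\,d\nu=\int b\,T_\omega(ba)\,d\nu-\int ba\,T_\omega b\,d\nu=0.
\]
Thus $a$ and $\widehat M^{\omega,N}a$ have the same integral against $b\nu$, and \eqref{eq: uniform} yields $b\nu=s\beta$.

Finally, for every nonnegative $a\in C_c(Y)$ and every kernel $\omega$,
\[
\int a\,\widehat T_\omega1\,d\nu=\int a\,T_\omega b\,d\nu=\int(T_\omega a)\,b\,d\nu=s\int T_\omega a\,d\beta.
\]
The same formula holds for $\eta$ with $\lambda(B)$ in place of $s$. So $\nu$ and $\frac s{\lambda(B)}\eta$ agree on each open set $\{\widehat T_\omega1>0\}$. These sets cover $Y$, which finishes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm: model} is a relative statement: the first projection is a continuous equivariant map from $Y_B$ to the given model $X$. In this form it cannot hold with $Y_B$ compact, even for probability-preserving $\Z$-actions, since the support of $\lambda$ would then be minimal.
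\end{rem}

\section{Applications and a counterexample}

\subsection{Strictly ergodic models}

We can now prove Theorems~\ref{thmi: mp} and~\ref{thmi: ns}.

\begin{cor}\label{cor: main}
Consider an ergodic nonsingular action of a locally compact Polish group $G$ on $(X,\lambda)$. There are a measure $\lambda'$ equivalent to $\lambda$, a minimal continuous $G$-action on a locally compact Polish space $Y$, and a continuous cocycle $\rho$ on $Y$ such that:
\begin{enumerate}[(1)]
\item up to scaling, there is a unique nonzero $\rho$-conformal Radon measure $\eta$ on $Y$;
\item $(X,\lambda')$ is spatially isomorphic to $(Y,\eta)$.
\end{enumerate}
If $\lambda$ is invariant, we can take $\lambda'=\lambda$ and $\rho=1$. If almost every point has trivial stabilizer, we can take the action on $Y$ free. If $G$ is countable, we can take $Y$ zero-dimensional.
\end{cor}
\begin{proof}
We first reduce to the setting of Section~\ref{sec: walks}. For this we use Theorem~\ref{thm: classical} with $\rho=1$ when $\lambda$ is invariant, and Proposition~\ref{prop: continuous cocycle} otherwise. Pick a set of finite positive measure, made of points with trivial stabilizer in the essentially free case. Remove from it the boundaries of a countable basis of balls, chosen so that these boundaries meet it in null sets. By inner regularity, what remains contains a zero-dimensional compact set $B_0$ of positive measure. We take for $Y$ the space $Y_B$ from Theorem~\ref{thm: model}.

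Every orbit in $Y$ meets $B_0\times\Omega$, which gives the assertion on freeness. Suppose that $G$ is countable. Then $Y$ is contained in the closure of $\Phi_B(X)$, so the open set $\{(x,\xi)\in Y\colon\xi(e_G)>0\}$ lies in $B_0\times\{0,1\}^G$. It is thus zero-dimensional, and its translates cover $Y$.
\end{proof}

\subsection{Compact models when \texorpdfstring{$G$}{G} is compactly generated}

In order to prove Theorem~\ref{thmi: compact}, we give the measure a density which decays so fast that no conformal measure can live at infinity.

\begin{thm}\label{thm: compact}
Let $G$ be compactly generated, and let $(Y,\eta,\rho)$ be the model built in the proof of Corollary~\ref{cor: main}. There are a metrizable equivariant compactification $\overline Y$ of $Y$ and a continuous cocycle $\rho'$ on $\overline Y$ which has exactly one conformal probability measure. This measure is equivalent to $\eta$.
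\end{thm}
\begin{proof}
Let $\delta\in C_c(G)$ be nonnegative, of integral $1$, and positive on a compact symmetric neighborhood of $e_G$ which generates $G$. For a function $f$ on $Y$, the density of $\delta*(f\eta)$ with respect to $\eta$ is
\[
Pf(y)=\int_G\delta(g)\rho(g\inv,y)f(g\inv y)\,dg.
\]
The operator $P$ preserves $C_c(Y)$ and integrals. It is bounded on $C_0(Y)$, because $\rho$ comes from the compact space $X$. Fix $\Lambda>\max(1,\norm P)$ and a nonzero nonnegative $f\in C_c(Y)$, and put
\[
\varphi_1=\sum_{n\geq0}\Lambda^{-n}P^nf,\qquad\varphi=P\varphi_1=\Lambda(\varphi_1-f).
\]
The function $\varphi$ is continuous and integrable, and it is everywhere positive by minimality. We scale $f$ so that $\mu=\varphi\eta$ is a probability measure. It is conformal for the continuous cocycle $\rho'(g,y)=\rho(g,y)\varphi(gy)/\varphi(y)$.

Every $\delta'\in C_c(G)$ is dominated by a multiple of some $\delta^{*k}$, and $P^k\varphi_1\leq\Lambda^{k-1}\varphi$. So Lemma~\ref{lem: cocycle} applies to $\mu_1=\varphi_1\eta$. Since $\mu$ has full support, its conclusions hold for the functions $\rho'(g,\cdot)$ in the supremum norm. Let $\overline Y$ be the spectrum of the unital $C^*$-algebra generated by these functions and $C_0(Y)$. It is a compact metrizable $G$-space containing $Y$ as a dense open invariant set, and $\rho'$ extends to a continuous cocycle on it.

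Outside the compact support of $Pf$, we have
\[
\int_G\delta(g)\rho'(g\inv,y)\,dg=\frac{P\varphi(y)}{\varphi(y)}=\Lambda.
\]
By continuity the left-hand side also equals $\Lambda$ on the invariant set $\overline Y\setminus Y$. Let $\nu$ be a $\rho'$-conformal probability measure. Integrating over $\overline Y\setminus Y$ gives $\nu(\overline Y\setminus Y)=\Lambda\nu(\overline Y\setminus Y)$, so $\nu$ is concentrated on $Y$. Then $\varphi\inv\nu$ is a $\rho$-conformal Radon measure on $Y$, hence a multiple of $\eta$, and so $\nu=\mu$.
\end{proof}

\subsection{Failure for the group \texorpdfstring{$\Sinf$}{of all permutations}}\label{sec: Sinf}

Hoareau and Le Maître show that every boolean measure-preserving action of $\Sinf$ has a continuous Radon model \cite{HLM}. The closed convex hull argument behind this result, which goes back to \cite{GW}, also shows that minimality cannot be added.

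\begin{prop}
Let $\Sinf$ act on $X=\{0,1\}^\N$ by permuting the coordinates, and let $\lambda$ be the uniform product measure. This action is not spatially isomorphic to a minimal continuous action on a locally compact Polish space.
\end{prop}
\begin{proof}
We first check that every $\Sinf$-continuous $f\in\LL^\infty(X,\lambda)$ belongs to $C(X)$. Given $\varepsilon>0$, there is $n$ such that $\norm{f\circ g-f}_\infty\leq\varepsilon$ for all $g$ in the pointwise stabilizer $H$ of $\{0,\dots,n\}$. The element of minimal $\LL^2$ norm in the closed convex hull of the $H$-orbit of $f$ is $H$-invariant, and it is within $\varepsilon$ of $f$ for $\norm\cdot_\infty$. By the Hewitt--Savage law, it depends only on the coordinates $0,\dots,n$. So $f\in C(X)$.

Now suppose that $Y$ is a minimal model. Its measure has full support, so $C_0(Y)$ embeds equivariantly into $C(X)$. This gives a continuous equivariant map $q$ from $X$ to the one-point compactification of $Y$, whose range contains $Y$. By density, some finitely supported sequence $x$ satisfies $q(x)\in Y$, and we choose one whose support has the least possible size. The closure of its orbit consists of this orbit and of sequences with smaller support. So the orbit of $q(x)$ is closed in $Y$, and it is countable. By minimality $Y$ is countable, which is absurd since $\lambda$ is atomless.
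\end{proof}

\end{document}
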